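# Multivariate Species Sampling Models for Finite Populations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franzolini, Lijoi, Prünster and Rebaudo showed that the partition induced by any infinite partially exchangeable array is that of a multivariate species sampling model. We drop the assumption that an infinite array exists. For partially exchangeable partitions of finite populations, we determine the worst-case distance from a sample to the class of multivariate species sampling models. The answer holds up to absolute constants, for every number of groups and all sample and population sizes. For $n$ observations out of $N$ in one group, the order is $n^{3/2}/N$ rather than the classical $n^2/N$, and the sharp constant is $1/\sqrt{12e}$. For $J\ge2$ groups with $I$ observations out of $N$ in each, the distance is asymptotic to $(J-1)I^2/(2N)$. The gap between the two regimes is caused by ties across groups.

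## 1 Introduction

By the theorem of Kingman (1978), every exchangeable partition of $\mathbb N$ arises from the ties in a sample from a random probability measure. Pitman (1996) built the theory of species sampling models on this correspondence. For data in several groups, Franzolini et al. (2025) introduced multivariate species sampling processes (mSSPs). Their characterization result (Theorem 5) states that the partially exchangeable partition probability function (pEPPF) of any vector of random probability measures is also the pEPPF of an mSSP. For related work on paintbox representations of labeled partitions, see Flamm and Möhle (2026).

The characterization starts from a pEPPF that is already known to come from an infinite array, and its authors propose developing pEPPFs without reference to such arrays. The assumption is a real restriction. A random sample from finite populations has all the required symmetries, but in general it has no infinite extension. Gnedin (2026) discusses symmetries of finite partitions in detail. This raises two questions. How large can a sample be before its ties are incompatible with every mSSP? Does the answer change when there are several groups?

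To our knowledge, the best general answer so far comes from comparing sampling with and without replacement. For $n$ observations out of $N$, this gives the total variation bound $n(n-1)/(2N)$ of Diaconis and Freedman (1980). Its order is optimal for sequences on an unrestricted alphabet. For $K$ species and $n\le N/2$, the entropy bound of Stam (1978) gives the order $\sqrt K\,n/N$; see Gavalakis et al. (2024) for later developments. Both bounds use the empirical frequencies of the population as weights. That choice cannot beat $n^2/N$ in general, as a population of distinct individuals shows.

We answer both questions by finding the optimal approximation error. In one group, different weights extend the range of validity from $n=o(N^{1/2})$ to $n=o(N^{2/3})$, and no choice goes further. With several groups, only the largest sample benefits from this gain in order, and we determine by how much.

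Section 2 states the main theorem. Section 3 describes the approximating process and the obstructions to doing better. Section 4 gives sharp constants, and Section 5 concludes. All proofs are in the Supplementary Material.

## 2 Finite partially exchangeable partitions

Following Franzolini et al. (2025), $(P_1,\dots,P_J)$ is an mSSP if
$$P_j=\sum_{h\ge1}\pi_{j,h}\delta_{\theta_h}+\Big(1-\sum_{h\ge1}\pi_{j,h}\Big)P_0,\qquad j\in[J].$$
Here $P_0$ is non-atomic, each $(\pi_{j,h})_h$ is a random sub-probability sequence, and the $\theta_h$ are i.i.d. from $P_0$ and independent of the weights.

For $\mathbf I=(I_1,\dots,I_J)$, put $[\mathbf I]=\{(j,i):j\in[J],\,i\in[I_j]\}$ and $n=\sum_jI_j$. Let $\mathcal M_{\mathbf I}$ be the set of laws of the partitions of $[\mathbf I]$ induced by ties among conditionally independent observations $X_{j,i}\sim P_j$, as the mSSP varies. This set is convex.

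**Definition 1.** A random partition $\Pi$ of $[\mathbf N]$ is *partially exchangeable* if its law is invariant under permutations within each group. For $1\le I_j\le N_j$, let $\Pi_{\mathbf I}$ be its restriction to $[\mathbf I]$, and set
$$\Delta(\mathbf I,\mathbf N)=\sup_{\Pi}\ \inf_{Q\in\mathcal M_{\mathbf I}}d_{\rm TV}\big(\mathcal L(\Pi_{\mathbf I}),Q\big),$$
where the supremum is over all such $\Pi$.

Conditionally on its orbit, $\Pi$ is a fixed *population*, divided into species and listed in uniformly random order within groups. Thus $\Pi_{\mathbf I}$ is a mixture of samples without replacement. Sampling with replacement instead gives the Diaconis–Freedman bound
$$\Delta(\mathbf I,\mathbf N)\le\sum_{j=1}^J\frac{I_j(I_j-1)}{2N_j}.\tag{1}$$

We write $\lesssim$, $\gtrsim$ and $\asymp$ for comparisons up to absolute constants, which in particular do not depend on $J$. Order the groups so that $I_1\ge\dots\ge I_J$, and put $\tau=\sum_{j\ge2}(I_j-1)$.

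**Theorem 1.** *For all $J\ge1$ and all $\mathbf I\le\mathbf N$ with $n\ge3$,*
$$\Delta(\mathbf I,\mathbf N)\asymp\min\Big\{1,\ \frac{I_1-1}{N_1}\min\{I_1,\sqrt n+\tau\}+\sum_{j=2}^J\frac{I_j(I_j-1)}{N_j}\Big\}.$$

For $n\le2$ one trivially has $\Delta=0$, so every design is covered.

**Example 1 (One group).** For $J=1$, $\Delta(n,N)\asymp\min\{1,n^{3/2}/N\}$. Kingman's representation therefore holds approximately for all populations if and only if $n=o(N^{2/3})$.

**Example 2 (Two groups).** For $I_1\ge I_2\ge2$,
$$\Delta\asymp\min\Big\{1,\ \frac{I_1(\sqrt{I_1}+I_2)}{N_1}+\frac{I_2^2}{N_2}\Big\}.$$
Once $I_2$ exceeds $\sqrt{I_1}$, the second sample makes the finiteness of the first population easier to detect, however large $N_2$ is.

**Remark 1.** Attaching i.i.d. labels from $P_0$ to the blocks preserves total variation distance. Theorem 1 therefore applies equally to the arrays generated from a finite pEPPF by the two-step scheme in Theorem 5 of Franzolini et al. (2025).

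The infinite characterization is recovered as a limit. We claim no novelty for this consequence.

**Corollary 1.** *A random partition of $[J]\times\mathbb N$ whose restriction to every $[\mathbf N]$ is partially exchangeable is induced by an mSSP.*

## 3 The approximating process and the obstructions

### 3.1 Corrected frequencies

We specify unnormalized weights, called *rates*. Fix $t\le1/50$, which will be of the order of the sampling fraction. For a species with $m\ge1$ individuals, put
$$\lambda=mt,\qquad\mu=(m-1)t(1+t/3),\qquad\eta=\lambda-\mu.$$
Call the species *rare* if $\mu<3$. Rare species have $0<\eta\le t$ and $\lambda<4$, and all others have $\lambda\ge3$. There are two ways to treat a species.

- The *plain* treatment assigns it one atom of rate $\lambda$.
- The *corrected* treatment, available for rare species, assigns it one atom of rate $\mu$. It also creates a Poisson$(\eta/\mu)$ number of new atoms of rate $\mu$, called *copies*. If $m=1$, it instead adds rate $t$ to the non-atomic component.

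Lowering the rate removes the ties caused by drawing one individual twice, and the copies restore the lost mass. A partition does not record labels, so the copies are hard to distinguish from the other species.

**Proposition 1.** *For an absolute constant $C$,*
$$\Delta(\mathbf I,\mathbf N)\le C\frac{I_1}{N_1}(\sqrt n+\tau)+\sum_{j\ge2}\frac{I_j(I_j-1)}{2N_j}.$$

### 3.2 Obstructions

Each lower bound comes from an inequality that every mSSP satisfies and some finite population violates. For a set $\mathcal X$ of groups, write $I_{\mathcal X}=\sum_{j\in\mathcal X}I_j$.

**Proposition 2.** *Let $I_1\ge2$ and $n\ge3$. Then:*

(a) $\Delta\ge1/(2N_1)$.

(b) $\Delta\gtrsim\min\{1,I_1^{3/2}/N_1\}$.

(c) $\Delta\gtrsim\min\{1,(I_1/N_1)\min(I_1,\sqrt{J-1})\}$.

(d) *If $\mathcal X,\mathcal Y$ are disjoint nonempty sets of groups whose sample sizes are all at least $2$, then*
$$\Delta\gtrsim\min\Big\{1,\ \min\Big(1,\frac{I_{\mathcal Y}}{I_{\mathcal X}}\Big)\sum_{j\in\mathcal X}\frac{I_j^2}{N_j}\Big\}.$$

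Part (b) reflects the fact that, under an mSSP, tied pairs force tied triples. Part (d) reflects a multivariate constraint: ties across groups force ties within groups.

## 4 Sharp constants

For balanced designs we determine $\Delta$ asymptotically, for every fixed $J$.

**Theorem 2.**

(i) *If $J=1$, $n\to\infty$ and $n^{3/2}/N\to0$, then*
$$\Delta(n,N)\sim\frac{1}{\sqrt{12e}}\,\frac{n^{3/2}}N.$$

(ii) *If $J\ge2$ is fixed, $I_j=I\to\infty$ and $N_j=N$ for all $j$, and $I^2/N\to0$, then*
$$\Delta(\mathbf I,\mathbf N)\sim\frac{J-1}2\,\frac{I^2}N.$$

**Remark 2.** In (i), a population of about $(n^3/3)^{1/2}$ equally abundant species is asymptotically extremal. In (ii), an extremal population has $N$ species, each with one individual in every group. Thus (1) has the wrong order for $J=1$, and is too large by the factor $J/(J-1)$ for balanced designs with $J\ge2$.

## 5 Conclusion

The characterization of mSSPs by their partitions extends to finite populations, with an error whose order is now known for every design. For balanced designs the leading constant is known as well. We have not determined the constant for general unbalanced designs, nor the limit of $\Delta$ when the rate in Theorem 1 stays bounded away from zero.

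## References

Barbour, A. D., Holst, L. and Janson, S. (1992). *Poisson Approximation*. Oxford University Press.

Diaconis, P. and Freedman, D. (1980). Finite exchangeable sequences. *Ann. Probab.* 8, 745–764.

Flamm, M. and Möhle, M. (2026). A paintbox characterization of labeled partitions. arXiv:2610.29824.

Franzolini, B., Lijoi, A., Prünster, I. and Rebaudo, G. (2025). Multivariate species sampling models. arXiv:2503.24004.

Gavalakis, L., Johnson, O. and Kontoyiannis, I. (2024). Finite de Finetti bounds in relative entropy. arXiv:2407.12921.

Gnedin, A. (2026). Symmetries of random partitions. arXiv:2606.22533.

Kingman, J. F. C. (1978). The representation of partition structures. *J. London Math. Soc.* 18, 374–380.

Le Cam, L. (1960). An approximation theorem for the Poisson binomial distribution. *Pacific J. Math.* 10, 1181–1197.

Pitman, J. (1996). Some developments of the Blackwell–MacQueen urn scheme. In *Statistics, Probability and Game Theory*, 245–267. IMS.

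Roos, B. (1999). Asymptotics and sharp bounds in the Poisson approximation to the Poisson-binomial distribution. *Bernoulli* 5, 1021–1034.

Stam, A. J. (1978). Distance between sampling with and without replacement. *Statist. Neerlandica* 32, 81–91.

Zacharovas, V. and Hwang, H.-K. (2010). A Charlier–Parseval approach to Poisson approximation and its applications. *Lith. Math. J.* 50, 88–119.

---

# Supplementary Material

## S.1 Some tools from Poisson approximation

Convolution and smoothing arguments of the kind used here go back to Le Cam (1960). Our use of Charlier expansions follows Roos (1999) and Zacharovas and Hwang (2010).

### S.1.1 From rates to an mSSP

Fix a population and a set $G$ of groups, and compare two experiments.

- In the first, each individual of the groups in $G$ is observed independently with probability $t$.
- In the second, each group in $G$ has random rates with finite positive total. Given the rates, the atoms yield independent Poisson numbers of observations, and the non-atomic component yields a Poisson number of singletons.

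In both experiments, the groups outside $G$ independently supply i.i.d. samples from the same fixed distributions on the species. The *pattern* of an experiment is the resulting partition, up to permutations within the groups in $G$.

**Lemma S.1.** *Suppose the laws of the two patterns are within distance $\varepsilon$. Let $E$ be the event that every $j\in G$ has at least $I_j$ observations, and let $p>0$ be its probability in the first experiment. Then the partition law obtained by sampling $I_j$ individuals without replacement in each $j\in G$, and as above outside $G$, is within $\varepsilon/p$ of $\mathcal M_{\mathbf I}$.*

*Proof.* If $P(E)\ge Q(E)>0$ and $B\subset E$, then $P(B\mid E)-Q(B\mid E)\le(P(B)-Q(B))/P(E)$. By symmetry, the conditional laws are within $d_{\rm TV}(P,Q)/\max\{P(E),Q(E)\}$.

Condition both experiments on $E$, and choose a uniform ordered subsample of size $I_j$ in each $j\in G$. The first experiment gives sampling without replacement. In the second, given the rates and the totals, the subsamples are independent and i.i.d. from the normalized rates. This is a law in $\mathcal M_{\mathbf I}$. ∎

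For sample size $I$ and population size $N$, we always take
$$t=(I+2I^{2/3})/N.\tag{S.1}$$
Chebyshev's inequality then gives $\mathbb P(\mathrm{Bin}(N,t)<I)\le\frac34I^{-1/3}$.

### S.1.2 Convolution estimates

Consider finite signed measures on the set of finite multisets of positive integers. Multiplication is convolution under multiset addition. The total variation norm $\|\cdot\|$ is submultiplicative, and $d_{\rm TV}(P,Q)=\frac12\|P-Q\|$.

Let $z_k$ be the point mass at $\{k\}$, and let $z_0=1$ be the point mass at the empty multiset. We identify a measure $b$ on $\mathbb N_0$ with $\sum_kb(k)z_k$. Thus $\prod_hb_h$ is the law of the multiset of nonzero values among independent counts with laws $b_h$.

**Lemma S.2.** *Let $K_h\sim c_h$ be independent, and let $r_h\ll c_h$ be signed measures of total mass zero. Put $s_h=r_h/c_h$, $\chi_h=\mathbb Es_h(K_h)^2$ and $\chi=\sum_h\chi_h$. Then*
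$$\Big\|\sum_hr_h\prod_{i\ne h}c_i\Big\|\le\mathbb E\Big|\sum_hs_h(K_h)\Big|\le\sqrt\chi.$$
*If the $b_h=c_h+r_h$ are probabilities, then $\|\prod b_h-\prod c_h\|\le2\sqrt\chi$. If also $\chi\le1$, then*
$$\Big\|\prod b_h-\prod c_h-\sum_hr_h\prod_{i\ne h}c_i\Big\|\le\chi.$$
*The same bounds hold for product measures.*

*Proof.* It suffices to treat product measures. The terms in the expansion of $\prod_h(1+s_h(K_h))$ are orthogonal. For $\chi\le1$, those of degree at least two have total squared norm at most $e^\chi-1-\chi\le\chi^2$. For $\chi>1$, the bound $2\sqrt\chi$ is trivial. ∎

**Lemma S.3.** *If $\nu$ and the $c_i$ are probabilities with $c_i\ge\alpha_i(1+\nu)$ and $\alpha_i\ge0$, then*
$$\Big\|(\nu-1)^\ell\prod_ic_i\Big\|\lesssim\Big(1+\sum_i\alpha_i\Big)^{-\ell/2},\qquad\ell=1,2.$$

*Proof.* The product is a mixture of probabilities containing the factor $((1+\nu)/2)^R$, where $R$ is a sum of independent Bernoulli$(2\alpha_i)$ variables. By unimodality of the binomial law,
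$$\|(\nu-1)((1+\nu)/2)^R\|\le2\max_k\binom Rk2^{-R}\le\frac2{\sqrt{R+1}}.$$
Splitting $R$ into two halves gives the bound $8/(R+1)$ for $\ell=2$. Finally,
$$\mathbb E(R+1)^{-1}=\int_0^1\prod_i(1-2\alpha_iu)\,du\lesssim\Big(1+\sum_i\alpha_i\Big)^{-1},$$
and Jensen's inequality handles $\ell=1$. ∎

### S.1.3 A single species

The Charlier polynomials of $\mathrm{Poi}(u)$ are defined by $\sum_\ell C_\ell(k)w^\ell/\ell!=(1+w)^ke^{-uw}$. They form an orthogonal basis with $\mathbb EC_\ell^2=\ell!\,u^\ell$. In particular, $C_1(k)=k-u$ and $C_2(k)=(k-u)^2-k$.

**Lemma S.4.** *Let $M\ge1$, $x=Mt$, $0\le\theta\le1/3$, $\theta x\le1$ and $u=x(1+\theta t)$. The density of $\mathrm{Bin}(M,t)$ with respect to $\mathrm{Poi}(u)$ is*
$$1-\frac t{1+\theta t}\Big(\theta C_1+\frac{C_2}{2u}\Big)+R,\qquad\text{where }\ \mathbb E_{\mathrm{Poi}(u)}R^2\lesssim t^3.$$

*Proof.* Write $F(w)=(1+tw)^Me^{-uw}=\sum_\ell\alpha_\ell w^\ell$. By the generating function, the density is $\sum_\ell\alpha_\ell C_\ell/u^\ell$. We have $\alpha_1=-\theta xt$ and $\alpha_2=-xt/2+(\theta xt)^2/2$. The second part of $\alpha_2$ contributes at most $t^4$ to $\mathbb ER^2$.

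For complex $y$ we have $|(1+y)e^{-y}|^2\le e^{|y|^2}$. Hence
$$|F(w)|^2\le\exp(xt|w|^2+2\theta xt|w|)\le\exp(2xt|w|^2+1).$$
Integrating against a centered complex Gaussian with $\mathbb E|w|^2=1/(4tu)$ gives $\sum_\ell\alpha_\ell^2\,\ell!\,(4tu)^{-\ell}\le2e$. Therefore $\sum_{\ell\ge3}\alpha_\ell^2\,\ell!\,u^{-\ell}\le2e(4t)^3$. ∎

For a species of size $m$, let $b=\mathrm{Bin}(m,t)$. If the species is not rare, let $c=\mathrm{Poi}(\lambda)$. If it is rare, put
$$q=\mathrm{Poi}(\mu),\qquad v=(q-1)/\mu,\qquad g=e^{\eta v},\qquad c=1+\lambda v,$$
with $v=z_1-1$ when $m=1$. The corrected treatment contributes the law $qg$, and $c$ is an intermediate approximation. It is a probability, because
$$c(k)=\lambda e^{-\mu}\frac{\mu^{k-1}}{k!}\quad(k\ge1),\qquad c(0)\ge e^{-3}-t\ge\frac1{40}.\tag{S.2}$$
When $m=1$, we have $b=c$.

**Lemma S.5.**

(i) *For every $m$, the $\chi^2$-divergence of $b$ from $\mathrm{Poi}(\lambda)$ is $\lesssim t^2$.*

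(ii) *For $m\ge2$ and $s=b/c-1$, there is a function $s^\circ$ with*
$$\mathbb E_c(s-s^\circ)^2\lesssim\lambda t^3,\qquad\mathbb E_c(s^\circ)^2\le\frac{\lambda t^2}6,\qquad\mathbb E_c(s^\circ)^4\lesssim\frac{\lambda t^4}{\min(1,\mu^2)}.$$
*In particular, $\mathbb E_cs^2\le(1+O(\sqrt t))\lambda t^2/6$.*

(iii) *For rare species with $m\ge2$, $\sum_{k\ne3}c(k)s(k)^2\lesssim\lambda\mu t^2$.*

*Proof.* Lemma S.4 with $\theta=0$ gives (i). For species that are not rare it also gives (ii), with $s^\circ=-tC_2/(2\lambda)$. Indeed, $\lambda\ge3$, the second moment of $s^\circ$ is $t^2/2$, and its fourth moment is $O(t^4)$.

Now let the species be rare. For $k\ge1$,
$$b(k)=\frac\lambda k\,\mathrm{Bin}(m-1,t)(k-1),\qquad c(k)=\frac\lambda k\,q(k-1).$$
Lemma S.4 with $M=m-1$ and $\theta=1/3$ yields $s(k)=-t'\psi(k)+R(k-1)$, where $t'=t/(1+t/3)$ and
$$\psi(k)=\frac{(k-1)(k-2)}{2\mu}-\frac{2(k-1)}3+\frac\mu6.\tag{S.3}$$

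Put $a=1-\mu/3$ and $H(k)=k-\mu-1+e^\mu\mathbf 1\{k=0\}$. For $k\ge1$ we have $\mu\psi=C_2/2-aH$, with $C_2$ taken at parameter $\mu$. Use this identity to define $\psi(0)$, so that $|\psi(0)|\lesssim\mu$. Set $s^\circ=-t'\psi$.

Direct calculation gives
$$\mathbb E_qH=0,\qquad\mathbb E_qC_2H=\mu^2,\qquad\mathbb E_qH^2=e^\mu-1-\mu\le\frac{\mu^2}{2a},$$
where the inequality follows by comparing power series. Thus $\mathbb E_q\psi=0$ and $\mathbb E_q\psi^2\le\frac12-a+\frac a2=\mu/6$. Since $c\le(\lambda/\mu)q$ pointwise, the second bound in (ii) follows.

For the first bound, the terms $k\ge1$ contribute at most $\lambda\mathbb E_qR^2\lesssim\lambda t^3$. At zero, the identities $\mathbb E_cs=\mathbb E_q\psi=0$ give
$$c(0)\big(s(0)-s^\circ(0)\big)=t'\psi(0)(1-\lambda/\mu)-\sum_{k\ge1}c(k)R(k-1)=O(t^2+\lambda t^{3/2}).$$
By (S.2), this also contributes $O(\lambda t^3)$.

Finally, (S.2) and (S.3) give $\mathbb E_c\psi^4\lesssim\lambda/\mu^2$ and $\sum_{k\ne3}c(k)\psi(k)^2\lesssim\lambda\mu$. Since $t\le\mu$, the remaining claims follow. ∎

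### S.1.4 The effect of the copies

**Lemma S.6.** *For any finite family of rare species,*
$$\Big\|\prod_hq_hg_h-\prod_hc_h\Big\|\lesssim t\log\Big(1+\sum_h\lambda_h\Big).$$

*Proof.* Since $q(1+\eta v)=c+\mu\eta v^2$, Taylor's formula gives
$$qg-c=v^2\Big(\mu\eta+\eta^2q\int_0^1(1-u)e^{u\eta v}\,du\Big).\tag{S.4}$$
The bracket is a positive measure of mass at most $\lambda t$. Also $v=\beta(\nu-1)$ with $0<\beta\le1$, where $\nu$ is $q$ conditioned to be positive ($\nu=z_1$ if $m=1$). Note that $\nu(k)\le\mu^{k-1}/k!$.

Order the species by decreasing size. By (S.2), $c_i\ge(\lambda_i/160)(1+\nu_h)$ whenever $i<h$. Now write
$$\prod q_hg_h-\prod c_h=\sum_h\Big(\prod_{i<h}c_i\Big)(q_hg_h-c_h)\prod_{i>h}q_ig_i.$$
By Lemma S.3, the $h$th term has norm $\lesssim t\lambda_h/(1+\sum_{i<h}\lambda_i)$. Summing and using $\lambda_h<4$ proves the claim. ∎

## S.2 Proofs

By convexity, it suffices to prove upper bounds for a fixed population.

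For lower bounds, call a function $f$ of the partition a *test* if $\mathbb E_Qf\le0$ for every $Q\in\mathcal M_{\mathbf I}$. It is enough to check this conditionally on $(P_1,\dots,P_J)$. If $P$ is the law of a sample from some population, then
$$\Delta\ge\frac{\mathbb E_Pf}{\max f-\min f}.\tag{S.5}$$
Populations larger than $\mathbf N$ may be used, since they can first be subsampled. Groups not mentioned in a construction are arbitrary.

### S.2.1 Proof of Proposition 1

Take $t$ from (S.1) for group 1, and put $\Lambda=N_1t\le3I_1$. If $t>1/50$, the claim is trivial.

Replace the samples of the groups $j\ge2$ with $I_j\ge2$ by samples with replacement. This costs at most $\sum_{j\ge2}I_j(I_j-1)/(2N_j)$.

For the groups $j\ge2$ with $I_j=1$, condition on the observed species and let $P_j$ be the corresponding point mass. This is allowed by convexity. Let $S_0$ be the set of these species, so that $|S_0|\le n$.

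Apply the construction of Section 3.1 to group 1, with $m$ counting individuals of that group. Correct the rare species outside $S_0$, and treat all others as plain. Species absent from group 1 receive rate zero.

To compare the patterns, condition on the remaining samples. They meet a set $S_1$ of at most $2\tau$ species outside $S_0$. In both experiments, the pattern is the same function of three independent pieces.

1. *The counts of the species in $S_0$.* By Lemmas S.2 and S.5(i), their laws differ by $O(t\sqrt n)$.
2. *The count of each species in $S_1$, with the counts of its copies.* A plain species costs $O(t)$. A corrected species costs at most $\|b-c\|+\|c-q\|+\|g-1\|\lesssim t$. The total is $O(t\tau)$.
3. *The multiset of all other counts.* By Lemmas S.2, S.5(ii) and S.6, the cost is $O(t\sqrt\Lambda+t\log(1+\Lambda))$.

Lemma S.1, with $G=\{1\}$ and $p\ge1/4$, completes the proof. ∎

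### S.2.2 Proof of Proposition 2

**Part (a).** Let group 1 consist of two species of size $m=\lceil N_1/2\rceil$, and let $x_1,x_2$ be its first two observations. If $I_1\ge3$, let $y$ be the third. Otherwise, let $y$ come from group 2, which we fill with the first species. Put
$$f=-\big(\mathbf 1\{x_1=y\}-\tfrac12\big)\big(\mathbf 1\{x_2=y\}-\tfrac12\big).$$
Under an mSSP its conditional mean is $-(P_1\{y\}-\frac12)^2$, so it is a test. In our population, $f=\frac14$ if $x_1\ne x_2$ and $f=-\frac14$ otherwise. Hence $\mathbb E_Pf=1/(4(2m-1))$, and (S.5) gives (a).

**Part (b).** First let $J=1$ and $M=\lceil(n^3/3)^{1/2}\rceil$. We show that, as $n\to\infty$ and uniformly in $m\ge2$,
$$\Delta(n,Mm)\ge(1-o(1))\,e^{-\xi}\big(1-e^{-\xi/(m-1)}\big),\qquad\xi=\tfrac12(1-1/m)^2.\tag{S.6}$$

Let $\mathcal P_{k,i}$ be the set of partitions with $i$ triples, $k-2i$ pairs and $n-2k+i$ singletons. Put
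$$w_{k,i}=\frac{|\mathcal P_{k,i}|}{|\mathcal P_{k,0}|}=\frac{(2/3)^i\,k!\,(n-2k)!}{i!\,(k-2i)!\,(n-2k+i)!},$$
with $w_{k,i}=0$ for $2i>k$.

Under a species sampling model, replacing two pairs by a triple and a singleton cannot decrease the probability of a partition. This is an instance of Muirhead's inequality. To see it, condition on the other observations and use $\sum_{a\ne b}\pi_a^3\pi_b\ge\sum_{a\ne b}\pi_a^2\pi_b^2$ over the unused atoms. The non-atomic component contributes only to the left side. Hence $Q(\mathcal P_{k,i})\ge w_{k,i}Q(\mathcal P_{k,0})$, and for any set $\mathcal K$ of integers $k\le n/2$,
$$f=\sum_{k\in\mathcal K}\sum_{i\ge1}\big(w_{k,i}\mathbf 1_{\mathcal P_{k,0}}-\mathbf 1_{\mathcal P_{k,i}}\big)$$
is a test.

Take a population of $M$ species of size $m$. Then
$$P(\mathcal P_{k,i})=\vartheta^iw_{k,i}P(\mathcal P_{k,0}),\qquad\vartheta=\frac{m-2}{m-1}.$$
The number $Z$ of tied pairs has mean
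$$k_0=\binom n2\frac{m-1}{Mm-1}\sim(1-1/m)\frac{\sqrt{3n}}2.$$
Ties of overlapping pairs are nonpositively correlated. For disjoint pairs, the joint probability is at most $1+O(1/M)$ times the product. Thus $Z/k_0\to1$ in probability.

The expected number of tied triples is $O(1)$, and a block of size at least four has probability $O(n^4/M^3)=o(1)$. Since $Z=k+i$ on $\mathcal P_{k,i}$, there is a window $\mathcal K$ of values $k=(1+o(1))k_0$ such that $P(\bigcup_{k\in\mathcal K}\bigcup_i\mathcal P_{k,i})\to1$.

Uniformly on this window, $w_{k,i}\le(\xi+o(1))^i/i!$ for all $i$, with asymptotic equality for each fixed $i$. Consequently,
$$\sum_{k\in\mathcal K}P(\mathcal P_{k,0})\ge e^{-\xi}-o(1),\qquad\max f-\min f\le e^\xi+o(1),$$
and
$$\mathbb E_Pf=\sum_{k\in\mathcal K}P(\mathcal P_{k,0})\sum_{i\ge1}w_{k,i}(1-\vartheta^i)\ge(1-o(1))\,e^{-\xi}(e^\xi-e^{\vartheta\xi}).$$
The last estimate is uniform in $m$, because $1\le(1-\vartheta^i)/(1-\vartheta)\le i$. This proves (S.6).

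For large $I_1$, apply (S.6) to group 1 with $m=\max\{2,\lceil N_1/M\rceil\}$. The bound is $\gtrsim1/(m-1)\ge\min\{1,M/N_1\}$. For bounded $I_1$, use (a).

**Part (c).** Write $I=I_1$. By (b), we may assume $J-1\ge8I$. Put $L=\min\{\lfloor(J-1)/2\rfloor,4I^2\}$, so that $4I\le L\le4I^2$.

Let group 1 consist of $2L$ species of size $m=\lceil N_1/(2L)\rceil$. Fill each of the groups $2,\dots,2L+1$ with a different one of these species, and call its first observation a *marker*. Arrange the markers in $L$ pairs, called *boxes*. An observation falls in a box if it is tied with one of the box's markers.

Let $R$ be the number of boxes containing exactly two observations of group 1. Let $D$ count those among them in which the two observations differ. Put $f=\operatorname{sign}(D-R/2)$ if the markers are distinct, and $f=0$ otherwise.

Under an mSSP, condition on the measures, the markers and the assignment of observations to boxes. Then $D$ is a sum of $R$ independent Bernoulli variables, with means of the form $2p(1-p)\le\frac12$. So $f$ is a test.

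In our population, the conditional law of $D$ is $\mathrm{Bin}(R,\frac12+\delta)$, where
$$\delta=\frac1{2(2m-1)}\gtrsim\min\{1,L/N_1\}.$$
The conditional mean of $f$ is $\gtrsim\min\{1,\delta\sqrt R\}$. Indeed, for $R=2\ell+1$ its derivative in $\delta$ is $2R\binom{2\ell}\ell4^{-\ell}(1-4\delta^2)^\ell$, and the mean is the same for $R=2\ell+2$.

Counting pairs gives
$$\mathbb ER\ge\binom I2\frac{1-I/L}{2L}\gtrsim\frac{I^2}L,\qquad\mathbb ER(R-1)\lesssim\frac{I^4}{L^2}.$$
As $I^2/L\ge1/4$, the Paley–Zygmund inequality shows that $R\gtrsim I^2/L$ with probability bounded below. Therefore
$$\mathbb E_Pf\gtrsim\min\{1,\delta I/\sqrt L\}\gtrsim\min\{1,I\sqrt L/N_1\},$$
which proves (c).

**Part (d).** Let $A_{\mathcal X}$ be the event of a tie within the pooled sample of $\mathcal X$, and define $A_{\mathcal Y}$ likewise. Let $B$ be the event of a tie between the two pooled samples. We claim that
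$$f=\mathbf 1_B-10\,\mathbf 1_{A_{\mathcal X}}-10\,\mathbf 1_{A_{\mathcal Y}}$$
is a test.

Condition on the measures. Let $Z$ count the tied pairs in the pooled sample of $\mathcal X$, and let $\zeta_{\mathcal X}$ be its mean. For nonnegative numbers $p_u$,
$$\sum_{u,v,w\text{ distinct}}p_up_vp_w\le\Big(\sum_{u\ne v}p_up_v\Big)^{3/2}.$$
This is $\operatorname{tr}A^3\le(\operatorname{tr}A^2)^{3/2}$ for $A_{uv}=\sqrt{p_up_v}\,\mathbf 1\{u\ne v\}$. Applying it to each atom gives $\mathbb EZ^2\le\zeta_{\mathcal X}+(2\zeta_{\mathcal X})^{3/2}+\zeta_{\mathcal X}^2$. The second moment method then yields $Q(A_{\mathcal X})\ge\frac15\min\{1,\zeta_{\mathcal X}\}$, and similarly for $\mathcal Y$.

Put $x_h=\sum_{j\in\mathcal X}I_j\pi_{j,h}$ and $y_h=\sum_{j\in\mathcal Y}I_j\pi_{j,h}$. Since $I_j\ge2$,
$$\zeta_{\mathcal X}=\frac12\sum_h\Big(x_h^2-\sum_{j\in\mathcal X}I_j\pi_{j,h}^2\Big)\ge\frac14\sum_hx_h^2.$$
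Hence $Q(B)\le\min\{1,\sum_hx_hy_h\}\le\min\{1,2\zeta_{\mathcal X}+2\zeta_{\mathcal Y}\}$, which proves the claim.

Now put $W=\sum_{j\in\mathcal X}I_j^2/N_j$ and $\kappa=\min\{1/20,\,I_{\mathcal Y}/I_{\mathcal X},\,1/W\}$. Give all individuals of $\mathcal X$ distinct species. Independently, each individual of $\mathcal Y$ takes the species of a given individual of group $j\in\mathcal X$ with probability $\kappa I_j/(N_jI_{\mathcal Y})$. With the remaining probability it takes a new species. This random partition is partially exchangeable, and
$$P(A_{\mathcal X})=0,\qquad P(A_{\mathcal Y})\le\frac{\kappa^2W}2,\qquad P(B)=1-\Big(1-\frac{\kappa W}{I_{\mathcal Y}}\Big)^{I_{\mathcal Y}}\ge\frac{\kappa W}2.$$
By (S.5), $\Delta\ge\kappa W/84$. ∎

### S.2.3 Proof of Theorem 1

If $I_1=1$, both sides vanish by (1). Otherwise, the upper bound follows by taking the better of (1) and Proposition 1.

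For the lower bound, the identity $n=I_1+\tau+J-1$ implies
$$\min\{I_1,\sqrt n+\tau\}\le\sqrt{I_1}+\min\{I_1,\sqrt{J-1}\}+2\min\{I_1,\tau\}.$$
The three resulting terms are covered by parts (b), (c) and (d) of Proposition 2. For the last, when $\tau>0$, take $\mathcal X=\{1\}$ and $\mathcal Y=\{j\ge2:I_j\ge2\}$.

It remains to cover $\sum_{j\ge2}I_j(I_j-1)/N_j$. Discard the groups with $I_j=1$, and apply (d) twice:

- with $\mathcal X$ the even indices and $\mathcal Y$ the odd indices;
- with $\mathcal X$ the odd indices at least $3$ and $\mathcal Y$ the even indices.

Omit a case if $\mathcal X$ is empty. The sample sizes are ordered, so $I_{\mathcal Y}\ge I_{\mathcal X}$ in both cases. One of the two sets $\mathcal X$ carries at least half of the sum. ∎

### S.2.4 Proof of Corollary 1

Letting all $N_j\to\infty$, we find for each $\ell$ an mSSP whose partition law on $[J]\times[\ell]$ is within $1/\ell$ of the given one. Order its atoms by decreasing $\sum_j\pi_{j,h}$, so that $\pi_{j,h}\le J/h$. Such weight arrays form a compact set in the product topology, so their laws converge along a subsequence.

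The probability that each block of a prescribed partition consists of equal observations is
$$\mathbb E\prod_d\sum_h\prod_j\pi_{j,h}^{n_{j,d}},$$
where $d$ ranges over the blocks of size at least two and $n_{j,d}$ is the number of elements of block $d$ in group $j$. The series converge uniformly, so these probabilities pass to the limit. They determine the partition law by Möbius inversion. ∎

### S.2.5 Proof of Theorem 2(i)

**Lower bound.** Take $m=\lceil N/M\rceil\to\infty$ in (S.6). This gives
$$\Delta\ge(1-o(1))\frac{e^{-1/2}}{2m}\sim\frac{n^{3/2}}{\sqrt{12e}\,N}.$$

**Upper bound.** Take $t$ from (S.1), and put $\Lambda=Nt\sim n$ and $\sigma=t\sqrt{\Lambda/6}\to0$. Correct every rare species. In Lemma S.1 we have $p\to1$, and the error in Lemma S.6 is $o(\sigma)$. It therefore suffices to prove, along any sequence of populations, that
$$\Big\|\prod b_h-\prod c_h\Big\|\le\big(\sqrt{2/e}+o(1)\big)\sigma.\tag{S.7}$$
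Species of size one may be discarded. With $\chi_h=\mathbb E_{c_h}s_h^2$, Lemma S.5 gives $\sum_h\chi_h\le(1+o(1))\sigma^2$.

Let $V=\sum_h\min\{c_h(0),c_h(3)\}$. Passing to a subsequence, either $V\to\infty$ or $V$ is bounded. Put $\omega=\min\{V^{1/4},n^{1/10}\}$ in the first case and $\omega=n^{1/10}$ in the second. Let $T=\{h:\mu_h\le\omega/\sqrt n\}$, and let $U$ be its complement. The left side of (S.7) is at most $A_U+A_T$, where
$$A_U=\Big\|\prod_Ub_h-\prod_Uc_h\Big\|,\qquad A_T=\Big\|\Big(\prod_Tb_h-\prod_Tc_h\Big)\prod_Uc_h\Big\|.$$

For $h\in T$, write $b_h-c_h=\varepsilon_h(z_3-1)+r_h$, with $\varepsilon_h=b_h(3)-c_h(3)$. Then $\varepsilon_h^2\le c_h(3)\chi_h$. By (S.2) and Lemma S.5(iii),
$$\sum_k\frac{r_h(k)^2}{c_h(k)}\lesssim\lambda_h\mu_ht^2,$$
and these quantities sum to $o(\sigma^2)$ over $T$. Put $V_T=\sum_Tc_h(3)$. Then $V_T\lesssim\omega^2$, and $V_T\le V$ for large $n$. Lemma S.2 and the Cauchy–Schwarz inequality give
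$$A_T\le(1+o(1))\,\sigma\sqrt{V_T}\,\max_{h\in T}\Big\|(z_3-1)\prod_{i\ne h}c_i\Big\|+o(\sigma).\tag{S.8}$$
If $T$ is empty, $A_T=0$.

*Case 1: $V\to\infty$.* By Lemma S.3 with $\nu=z_3$, the maximum in (S.8) is $O(V^{-1/2})$. Hence $A_T=o(\sigma)$.

By Lemma S.2, $A_U\le\mathbb E|\sum_Us_h(K_h)|+o(\sigma)$. Replacing each $s_h$ by $s_h^\circ-\mathbb E_{c_h}s_h^\circ$ changes the sum by $O(\sqrt{\Lambda t^3})=o(\sigma)$ in $L^2$. The new summands have total variance at most $\sigma^2$, and their fourth moments sum to $O(t^4n^2/\omega^2)=o(\sigma^4)$.

Pass to a further subsequence along which their total variance divided by $\sigma^2$ converges. If the limit is zero, then $A_U=o(\sigma)$. Otherwise, Lyapunov's theorem and uniform integrability give $A_U\le(\sqrt{2/\pi}+o(1))\sigma$. Since $\pi>e$, (S.7) follows.

*Case 2: $V$ is bounded.* A rare species in $U$ has $\min\{c_h(0),c_h(3)\}\gtrsim\lambda_h\omega^2/n$. So these species have $\sum\lambda_h=o(n)$. For every fixed $L$, the number of species that are not rare is at most $C_LV+\Lambda/L$, with $C_L$ depending only on $L$. That number is therefore $o(n)$. Lemma S.5 now gives $\sum_U\chi_h=o(\sigma^2)$, and so $A_U=o(\sigma)$.

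For $i\in T$, let $c_i'=c_i-c_i(3)(z_3-1)$. This is a probability with $\|c_i'-1\|\le2\lambda_i$, and hence
$$\big\|c_i-c_i'\,e^{c_i(3)(z_3-1)}\big\|\lesssim c_i(3)\lambda_i.$$
These errors sum to $o(1)$, and $\max_Tc_i(3)\to0$. The maximum in (S.8) is thus at most
$$\big\|(z_3-1)e^{V_T(z_3-1)}\big\|+o(1)=2\max_k\frac{e^{-V_T}V_T^k}{k!}+o(1)\le\sqrt{\frac2{eV_T}}+o(1).$$

The last step uses the classical bound $\max_ke^{-u}u^k/k!\le(2eu)^{-1/2}$ (Barbour et al., 1992). To verify it, note that $\sup_ue^{-u}u^{k+1/2}/k!$ is attained at $u=k+\frac12$ and decreases in $k$.

Since $V_T$ is bounded, $A_T\le(\sqrt{2/e}+o(1))\sigma$. This proves (S.7). ∎

### S.2.6 Proof of Theorem 2(ii)

In this proof, constants may depend on $J$.

**Lower bound.** Let $A$ be the event that some group contains a tie. Let $A_j$ be the event that there is exactly one tied pair and that it lies in group $j$. Let $B_{jk}$ be the event that there is exactly one tied pair and that it joins groups $j$ and $k$. Put $B=\bigcup_{j<k}B_{jk}$.

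Under an mSSP, take observations $x_1,x_2$ from group $j$ and $y_1,y_2$ from group $k$. Let $F$ be the event that all other observations are singletons of the partition. Condition on the measures and on the other observations, assumed distinct. Restrict $P_j$ and $P_k$ to the values not yet observed, and let these restrictions have atoms $a_h,b_h$ and total masses $\alpha,\beta$. The inequality
$$2\alpha\beta\sum_ha_hb_h\le\beta^2\sum_ha_h^2+\alpha^2\sum_hb_h^2$$
then gives
$$2Q(x_1=y_1,F)\le Q(x_1=x_2,F)+Q(y_1=y_2,F).$$

The left side is at least $2Q(B_{jk})/I^2$. The event $\{x_1=x_2\}\cap F$ consists of five partitions. One has probability $Q(A_j)/\binom I2$. For $I\ge3$, each of the other four has an orbit of size at least $I\binom I2$, contained in $A$. The same holds for $\{y_1=y_2\}\cap F$. Therefore
$$Q(B_{jk})\le\frac I{I-1}\Big(Q(A_j)+Q(A_k)+\frac{8Q(A)}I\Big).$$
Summing over $j<k$ shows that $\mathbf 1_B-K\mathbf 1_A$ is a test, where
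$$K=(J-1)\frac{I+4J}{I-1}=J-1+o(1).$$

Take $N$ species, each with one individual in every group. Then $P(A)=0$. The number $Z$ of tied pairs has mean $\binom J2I^2/N$, and $\mathbb EZ(Z-1)=O(I^4/N^2)$. Thus $P(B)\sim\binom J2I^2/N$. Dividing by $1+K\to J$ in (S.5) gives the lower bound.

**Upper bound.** Use Lemma S.1 with $G=[J]$ and $t$ from (S.1), so that $p\to1$. We now work with multisets of nonzero vectors in $\mathbb N_0^J$, for which Lemma S.3 holds unchanged.

Let species $h$ have $m_{j,h}$ individuals in group $j$. Put $m_h=\sum_jm_{j,h}$, $\lambda_h=m_ht$ and $\varphi_{j,h}=m_{j,h}/m_h$. Then $\sum_h\lambda_h=JNt\sim JI$.

There are $O(I^{3/2})$ species with $\lambda_h>I^{-1/2}$. Give them the plain rates $m_{j,h}t$. By Lemmas S.2 and S.5(i), they cost $O(tI^{3/4})$ in total.

Correct every other species according to its pooled size $m_h$. Split each resulting rate, including those of the copies, among the groups in proportions $\varphi_h=(\varphi_{j,h})_j$. Let $\Phi_h$ replace each count $k$ in a multiset by an independent Multinomial$(k,\varphi_h)$ vector. This map is multiplicative and does not increase norms, and the species contributes the law $\Phi_h(q_hg_h)$. We compare this with the true law in three steps.

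*Step 1.* Under the true law, a pooled count $k\sim b_h$ is split hypergeometrically. For $k=2$, the distance from the multinomial split is
$$\frac{1-\sum_j\varphi_{j,h}^2}{m_h-1}\le\frac{1-1/J}{m_h-1}.$$
For $k\le1$ the distance is zero, and for $k\ge3$ it is at most $k(k-1)/(2m_h)$. We have $b_h(2)\le\binom{m_h}2t^2$ and $\sum_{k\ge3}k(k-1)b_h(k)\le\lambda_h^3$. Replacing the true laws by the $\Phi_hb_h$ therefore costs at most
$$\sum_h\Big(\frac{(1-1/J)\lambda_ht}2+\frac{\lambda_h^2t}2\Big)\le\frac{J-1}2Nt^2+O(t\sqrt I).$$

*Step 2.* By Lemma S.2 for product measures and Lemma S.5(ii), replacing the $\Phi_hb_h$ by the $\Phi_hc_h$ costs $O(t\sqrt I)$.

*Step 3.* Let $e_j$ be the $j$th unit vector. Then
$$\Big\|\Phi_hv_h-\sum_j\varphi_{j,h}(z_{e_j}-1)\Big\|\lesssim\lambda_h,\qquad\Phi_ic_i\ge\frac{m_{j,i}t}{160}(1+z_{e_j}).$$
Telescope as in Lemma S.6, using (S.4) and Lemma S.3 with $\ell=1$. The cost of replacing the $\Phi_hc_h$ by the $\Phi_h(q_hg_h)$ is
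$$\lesssim t\sum_h\Big(\lambda_h^2+\sum_j\frac{m_{j,h}t}{\sqrt{1+\sum_{i<h}m_{j,i}t}}\Big)=O(t\sqrt I).$$

The total cost is at most $\frac{J-1}2Nt^2+O(tI^{3/4})=(1+o(1))(J-1)I^2/(2N)$. ∎
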